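# De novo formation of discontinuous patterns in reaction–diffusion–ODE systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härting, Marciniak-Czochra and Takagi proposed, on the basis of simulations, that Turing instability and hysteresis together turn small perturbations of a constant state into stable stationary patterns with jumps. We prove this for their two-component receptor model, for generic initial data and an explicit open set of parameters, in every dimension and for every diffusion coefficient. On an interval, "generic" may be understood in any $C^r$ topology, $0\le r\le\infty$. The result follows from a general convergence theorem for a diffusion equation coupled to a bistable ODE with a fold.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary and let $D>0$. We study

$$u_t=f(u,v),\qquad v_t=D\Delta v+g(u,v),\qquad \partial_\nu v|_{\partial\Omega}=0. \tag{1}$$

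The main example is the receptor model of [1], with positive parameters:

$$f=-u-uv+\frac{m_1u^2}{1+ku^2},\qquad g=-\mu v-uv+\frac{m_2u^2}{1+ku^2}. \tag{2}$$

On an interval, [1] proves that (2) has a Turing-unstable constant state and infinitely many locally stable steady states with jumps. Its central proposal is that solutions actually travel from the first to the second. This *de novo* pattern formation is supported there by simulations.

The later theory concerns steady states and their neighbourhoods. Regular patterns are unstable [2, 3]. Stable discontinuous steady states exist in all dimensions [4], there is a general linearization principle [5], and the existence theory extends to several diffusing species [6].

Results on the global dynamics are known in neighbouring settings:

- Efendiev and Zelik [7] prove convergence to possibly discontinuous equilibria in a PDE–ODE model with sufficiently weak coupling.
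- Spike formation is proved for a shadow limit in [8].
- Convergence is proved under additional hypotheses in [9, 10, 11], for equations in which the coupling field at equilibrium is a single number.
- Park and Pego [12] show that convergence can fail in that setting, even for a gradient flow.

To my knowledge, de novo formation of jumps has not been proved for (2), and no convergence theorem for (1) allows solutions to pass through a fold of the nullcline. A Lyapunov functional does not settle the question. There is no smoothing in $u$, the steady states form an infinite-dimensional family, and $u(x,\cdot)$ might pass through the fold onto the unstable branch infinitely often.

## 2. Results

### A general convergence theorem

Let $f,g$ be smooth near a compact rectangle $Q=J\times J'$, and suppose $(f,g)$ nowhere points out of $Q$. Continuous data with values in $Q$ then give global solutions with values in $Q$. We consider only these solutions, and use the following hypotheses.

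**(H1)** There is $v_*$ in the interior of $J'$ such that the zero set of $f$ in $Q$ consists of three continuous graphs: $u=\varphi_0(v)$ for all $v\in J'$, and $u=\varphi_\pm(v)$ for $v\le v_*$. For some constant $a$,
$$\varphi_0<a<\varphi_-\le\varphi_+,\qquad \varphi_-(v_*)=\varphi_+(v_*)=:u_*.$$
We have $f_u<0$ on $\varphi_0$. For $v<v_*$ we have $f_u>0$ on $\varphi_-$ and $f_u<0$ on $\varphi_+$.

**(H2)** The functions $g_0(v)=g(\varphi_0(v),v)$ and $g_+(v)=g(\varphi_+(v),v)$ are strictly decreasing, and $g_0(v_*)<0<g_+(v_*)$.

**(H3)** There are $\lambda,c_0>0$ such that $g+\lambda f_u\ge c_0$ on the graphs of $\varphi_\pm$.

**Definition.** A solution *converges to an on–off pattern* if there are a steady state $(u_\infty,v_\infty)$ and disjoint open sets $\Omega_0,\Omega_+$, covering $\Omega$ up to a null set, such that:

- $v(t)\to v_\infty$ in $C^1(\overline\Omega)$, and $v_\infty<v_*$ on $\Omega_0\cup\Omega_+$;
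- $u_\infty=\varphi_0(v_\infty)$ on $\Omega_0$ and $u_\infty=\varphi_+(v_\infty)$ on $\Omega_+$;
- $u(t)\to u_\infty$ locally uniformly on $\Omega_0\cup\Omega_+$.

A solution is *quiet* if $\|v_t(t)\|_\infty\to0$. No rate is required.

Let $X$ be the set of data with values in the interior of $Q$, in one of the following spaces:

- $C(\overline\Omega)^2$, for any $n$;
- $C^r(\overline\Omega)^2$ with $1\le r\le\infty$, for $n=1$.

We also use an explicit genericity condition. For $0<\eta<1$, call $u_0\in C(\overline\Omega)$ *$\eta$-rough* if, along some sequence $\ell\to0$,
$$P_\ell(u_0):=\big|\{(x,y)\in\Omega^2:|x-y|\le\ell,\ |u_0(x)-u_0(y)|\le\ell\}\big|<\ell^{\,n+1-\eta}.$$
By Lemma 1, this holds for a residual set of $u_0$. It also holds almost surely after adding arbitrarily small fractional Brownian noise of Hurst index less than $\eta$. Put $L=\max_Q|f_u|$.

**Theorem 1.** *Assume (H1) and (H2). A quiet solution converges to an on–off pattern in each of the following cases.*

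*(a) $n=1$, and either the datum lies in a certain residual subset of $X$, or $u_0$ is $\eta$-rough for some $\eta<1$.*

*(b) $n$ is arbitrary, (H3) holds, and $u_0$ is $\eta$-rough for some $\eta<\min\{1,c_0/(\lambda L)\}$.*

### The receptor model

For (2), put
$$h(u)=\frac{m_1u}{1+ku^2}-1,\qquad N(u)=u+\frac{(m_2-m_1)u^2}{1+ku^2},\qquad \gamma=N-\mu h.$$
Then
$$f=u\,(h(u)-v),\qquad g=N(u)-\mu v+f. \tag{3}$$
The fold is at $u_*=k^{-1/2}$, $v_*=m_1/(2\sqrt k)-1$. We take
$$Q=[0,m_1/k]\times[0,v_{\max}],\qquad v_{\max}=\max_{u\ge0}\frac{m_2u^2}{(\mu+u)(1+ku^2)}.$$
We use three conditions on the parameters.

**(T)** $m_2>m_1>2\sqrt k$, and $\gamma$ has two zeros $u_1<\bar u$ in $(0,u_*)$.

**(P)** $\mu>m_1/(4\sqrt k)$ and $v_{\max}<h(u_1)+\mu\log(\bar u/u_1)$.

**(L)** $\mu>\big(1+\sqrt{m_1/k}\big)\sqrt{(m_1+m_2)/(2k)}$.

Condition (T) is the nullcline configuration of [1]. We call $(\bar u,\bar v)=(\bar u,h(\bar u))$ the *Turing state*. Under (T) and (P) it is stable for the kinetics and unstable for (1). Condition (P) prevents extinction, and (L) gives a Lyapunov functional.

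**Theorem 2.** *Consider (2) under (T), with any $\Omega$ and any $D>0$. Then (H1)–(H3) hold, and so does the following.*

*(a) **Global convergence.** Under (L), there is a residual set $\mathcal G\subset X$ such that every solution starting in $\mathcal G$ converges to an on–off pattern.*

*(b) **De novo formation.** Under (P) and (L), the Turing state has a neighbourhood $\mathcal U$ in the uniform norm such that $\Omega_0$ and $\Omega_+$ are both nonempty for all data in $\mathcal G\cap\mathcal U$. The limit satisfies $u_\infty=0$ on $\Omega_0$ and $u_\infty>k^{-1/2}$ on $\Omega_+$, however small the perturbation.*

*(c) **Stability.** Under (L), every solution starting in $\mathcal G$ is Lyapunov stable. That is, if arbitrary data $z_j$ converge in $X$ to $z\in\mathcal G$, then*
$$\sup_{t\ge0}\big(\|u_j(t)-u(t)\|_{L^2}+\|v_j(t)-v(t)\|_\infty\big)\to0.$$
*The linearization at the limit has $L^2$-spectrum in $\{\operatorname{Re}<0\}\cup\{0\}$. Every uniform neighbourhood of the Turing state contains a nonempty open set in which all data from $\mathcal G$ have limits that are exponentially stable in $L^\infty$.*

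*(d) **Jump formation without (L).** Under (P), there is a set of data, open and dense in a uniform neighbourhood of the Turing state, with the following property. There is a closed set $S$ with $0<|S|<|\Omega|$ such that $u\ge1/m_1$ on $S$ for all time, while $u(x,t)\to0$ exponentially for each $x\notin S$.*

For any $m_1>2\sqrt k$, all three conditions hold when $\mu$ is large and $m_2/\mu$ is fixed in an explicit interval. They also hold for $(m_1,m_2,k,\mu)=(4,36,1,15)$. The parameters $(1.44,\,2,\,0.01,\,4.1)$ simulated in [1] satisfy (T) and (P). These claims are checked in Section 7.

**Scope.** Some genericity is necessary, because unstable steady states exist. The simulated parameters do not satisfy (L). For them I prove jump formation, but convergence only for quiet solutions. I do not exclude that some generic limits touch the fold on a null set; these have the first two stability properties in (c). The three-component model of [1] is not treated.

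**Method.** The upper envelope $V=\limsup_{t\to\infty}v$ is an elliptic subsolution. On the set $M=\{V=v_*\}$, where $v$ keeps returning to the fold value, its source term can be replaced by zero. This forces $\int_M g\le0$ in the limit. A localization argument in one dimension, and a bound on Lyapunov exponents in general, contradict this unless $|M|=0$. Convergence then follows from (H2).

## 3. Generic data avoid the unstable branch

The Neumann Laplacian generates an analytic semigroup on $C(\overline\Omega)$. We use two standard consequences [14], with constants independent of the data.

**(R1)** Solutions depend continuously on the data in the uniform norm on bounded time intervals, and $\|\nabla v(t)\|_\infty\le C(1+t^{-1/2})$.

**(R2)** For each $m\ge0$, the functions $\partial_t^mu$, $\partial_t^mv$ and $\Delta\partial_t^mv$ are bounded for $t\ge1$. Hence $\partial_t^mv$ is bounded in $W^{2,p}$ for all $p<\infty$.

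Here (R2) follows by induction. If the time derivatives up to order $m$ are bounded, then $\partial_t^mv$ solves a heat equation with bounded source, so it is Hölder continuous in time. The source is then Hölder continuous in time, which bounds $\partial_t^{m+1}v$.

**Lemma 1.** *Let $B$ be a fractional Brownian field of Hurst index $H<\eta$. For every $u_0\in C(\overline\Omega)$ and $\varepsilon>0$, the function $u_0+\varepsilon B$ is almost surely $\eta$-rough. The $\eta$-rough functions form a dense $G_\delta$ in $C(\overline\Omega)$.*

*Proof.* The increment of $u_0+\varepsilon B$ between $x$ and $y$ is Gaussian with standard deviation $\varepsilon|x-y|^H$. It lies in $[-\ell,\ell]$ with probability at most $\ell/(\varepsilon|x-y|^H)$. Hence $\mathbb E P_\ell\le C_\varepsilon\ell^{n+1-H}$. Fatou's lemma gives the first claim, and density follows. The functional $P_\ell$ is upper semicontinuous, so each condition $P_\ell<\ell^{n+1-\eta}$ is open. ∎

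The next lemma bounds the average Lyapunov exponent of the ODE. Put
$$I(x,T)=\int_0^Tf_u(u(x,t),v(x,t))\,dt.$$

**Lemma 2.** *If $u_0$ is $\eta$-rough, there are $T_j\to\infty$ such that for every measurable $E\subset\Omega$,*
$$\limsup_{j\to\infty}\frac1{T_j}\int_EI(x,T_j)\,dx\le L\eta\,|E|.$$

*Proof.* Take a small $\ell$ from the definition of roughness, and define $T$ by $\ell=e^{-LT}$. Cover $\Omega$ by $O(\ell^{-n})$ disjoint cubes $R$ of diameter $\ell$, and choose $x_R\in R\cap\Omega$. Partition $J$ into intervals $J_i$ with lengths in $[\ell/2,\ell]$. The sets $E_{R,i}=\{x\in R\cap\Omega:u_0(x)\in J_i\}$ satisfy
$$\sum_{R,i}|E_{R,i}|^2\le P_\ell(u_0).$$

Let $\Phi^R_t:J\to J$ be the solution map of $\dot\xi=f(\xi,v(x_R,t))$. It is increasing, so $\sum_i|\Phi_T^R(J_i)|\le|J|$.

For $x\in E_{R,i}$ and $\xi\in J_i$, (R1) and Gronwall's inequality give $|u(x,t)-\Phi_t^R(\xi)|\le C\ell e^{Lt}$. Therefore
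$$|I(x,T)-\log(\Phi_T^R)'(\xi)|\le C\ell e^{LT}=C.$$
Integrating $(\Phi_T^R)'$ over $J_i$ yields $e^{I(x,T)}\le C\ell^{-1}|\Phi_T^R(J_i)|$. By Cauchy–Schwarz,
$$\int_\Omega e^{I(x,T)/2}dx\le C\Big(\sum_{R,i}|E_{R,i}|^2\Big)^{1/2}\Big(\sum_{R,i}\frac{|\Phi_T^R(J_i)|}{\ell}\Big)^{1/2}\le C\big(P_\ell\,\ell^{-n-1}\big)^{1/2}\le Ce^{L\eta T/2}.$$
Jensen's inequality on $E$ finishes the proof. ∎

For large $j\in\mathbb N$, choose $\varepsilon_j,\kappa_j>0$ such that $f_u\ge\kappa_j$ at all points of $Q$ with $v\le v_*-1/j$ and $|u-\varphi_-(v)|\le2\varepsilon_j$. For integers $T\ge1$, define the closed set
$$E_{j,T}=\{x\in\overline\Omega:\ v(x,t)\le v_*-1/j\ \text{ and }\ |u(x,t)-\varphi_-(v(x,t))|\le\varepsilon_j\ \text{ for all }t\ge T\}.$$
Call a datum *nondegenerate* if all these sets are null.

**Lemma 3.** *(a) If $u_0$ is $\eta$-rough with $\eta<1$, the datum is nondegenerate.*

*(b) If $n=1$, nondegenerate data are residual in $X$.*

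*Proof.* Fix $E=E_{j,T}$. We use the following elementary fact: if $d$ is bounded on $[T,\infty)$ and
$$\dot d=b(t)d+e(t),\quad b\ge\kappa_j,\qquad\text{then}\qquad |d|\le\kappa_j^{-1}\sup|e|. \tag{4}$$
For $x,y\in E$ sufficiently close, depending only on $j$, the difference $d=u(x,\cdot)-u(y,\cdot)$ satisfies such an equation with $|e|\le C|x-y|$. Thus
$$|u(x,t)-u(y,t)|\le C_j|x-y|\qquad(x,y\in E,\ t\ge T). \tag{5}$$

(a) Solving the ODE backwards from time $T$ and using (R1), we see that $u_0|_E$ is Lipschitz. Cover $E$ by disjoint cubes whose diameter is a small multiple of $\ell$. Cauchy–Schwarz gives $P_\ell\ge c\,\ell^n|E|^2$ for all small $\ell$. Roughness forces $|E|=0$.

(b) The measure $|E|$ is upper semicontinuous in the datum. Indeed, if $z_i\to z$, a point lying in infinitely many of the sets $E(z_i)$ lies in $E(z)$. It therefore suffices to show that the open set $\{|E|<\delta\}$ is dense for each $\delta>0$.

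Take smooth data, so that the solution is smooth in $\Omega\times[0,\infty)$. After removing a countable set from $E\cap\Omega$, we obtain a set $E'$ without isolated points. Call a function *tame* if it and all its time derivatives are bounded, and Lipschitz in $x$, on $E'\times[T,\infty)$, with constants independent of the data. By (R2), (5) and the ODE, the functions $u$, $v$ and $v_x$ are tame.

Suppose $u,\dots,\partial_x^{r-1}u$ and $v,\dots,\partial_x^rv$ are tame. We have
$$\partial_t\partial_x^ru=f_u\,\partial_x^ru+R_r, \tag{6}$$
where $R_r$ is a smooth function of those tame quantities.

Since $\partial_x^{r-1}u$ is Lipschitz on $E'$ and $E'$ has no isolated points, $\partial_x^ru$ is bounded on $E'\times[T,\infty)$. Applying (4) to its differences shows that it is Lipschitz there. By (6) it is tame. Then
$$D\,\partial_x^{r+1}v=\partial_t\partial_x^{r-1}v-\partial_x^{r-1}[g(u,v)]$$
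is tame as well. By induction, $|\partial_x^ru(x,T)|\le C_{j,r}$ on $E'$ for every $r$.

Fix $r\ge1$ and $\Omega'\Subset\Omega$ with $|\Omega\setminus\Omega'|<\delta/2$. Apply the interior gradient estimate for the heat equation with bounded source to $v,v_x,\dots,\partial_x^{r-1}v$, alternating with the ODE. This bounds $R_r$ on $\Omega'\times[0,T]$ in terms of $\|u_0\|_{C^{r-1}}+\|v_0\|_{C^r}$. Solving (6) backwards gives
$$|u_0^{(r)}|\le C\quad\text{on }E'\cap\Omega', \tag{7}$$
where $C$ depends on the data only through a bound for these two norms.

Now replace $u_0$ by $u_0+\omega^{1/2-r}\sin\omega x$. As $\omega\to\infty$, this converges to $u_0$ in $C^{r-1}$, so $C$ can be kept fixed. The measure of the set where the inequality in (7) holds tends to zero. Hence $|E|<\delta$ for large $\omega$. Since $r$ is arbitrary and smooth data are dense, the claim follows. ∎

## 4. The envelope inequality and the proof of Theorem 1

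Given a measurable set $S$ and $s\in J'$ with $s\le v_*$, put $G(x,s)=g_+(s)$ for $x\in S$ and $G(x,s)=g_0(s)$ otherwise. By (H2), $G$ is strictly decreasing in $s$.

**Lemma 4.** *Let $K\subset C(\overline\Omega;J')$ be compact and nonempty. Suppose every $w\in K$ lies in all $W^{2,p}$, $p<\infty$, and satisfies $\partial_\nu w=0$ and $w\le v_*$. Suppose $F_w:=-D\Delta w$ satisfies $|F_w|\le C_0$. Put*
$$V=\max_{w\in K}w,\qquad M=\{x\in\Omega:V(x)=v_*\},$$
*and assume that $F_w=G(\cdot,w)$ a.e. in $\Omega\setminus M$ for all $w\in K$. Then for every $w\in K$ and every Lipschitz $\zeta\ge0$,*
$$D\int_\Omega\nabla(V-w)\cdot\nabla\zeta+\int_{\Omega\setminus M}\big(G(x,w)-G(x,V)\big)\zeta+\int_MF_w\zeta\le0. \tag{8}$$
*In particular $\int_MF_w\le0$. If $|M|=0$, then $K=\{V\}$.*

*Proof.* The set $K$ is bounded in $C^1$, so $V$ is Lipschitz. Choose a dense sequence $(w_i)$ in $K$ and put
$$W=s^{-1}\log\sum_{i\le m}e^{sw_i},\qquad \pi_i=e^{sw_i}\Big/\sum_{l\le m}e^{sw_l}.$$
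Then $\nabla W=\sum\pi_i\nabla w_i$, $\partial_\nu W=0$, and $-D\Delta W\le\sum\pi_iF_{w_i}$. Test with $\zeta$, then let $s\to\infty$ and afterwards $m\to\infty$. The gradients converge weakly, and we obtain
$$D\int_\Omega\nabla V\cdot\nabla\zeta\le\int_{\Omega\setminus M}G(x,V)\zeta+C_0\int_M\zeta. \tag{9}$$

We remove the last term using an estimate familiar from the obstacle problem. Put $\psi=v_*-V$ and fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$.

Let $x\in\operatorname{supp}\chi$ be a point of differentiability of $V$ at which $\rho=\sqrt{\psi(x)}$ is positive and small. Choose $w\in K$ with $w(x)=V(x)$. Then $\nabla w(x)=\nabla V(x)$. The function $v_*-w$ is nonnegative and has bounded Laplacian. By Harnack's inequality it is at most $C\rho^2$ on $B_\rho(x)$. The interior gradient estimate now gives
$$|\nabla V(x)|^2\le C\psi(x). \tag{10}$$

Let $\theta_\varepsilon=(1-\psi/\varepsilon)^+$, and replace $\zeta$ in (9) by $\zeta(1-\chi\theta_\varepsilon)$. The left side becomes
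$$D\int\nabla V\cdot\nabla\zeta-D\int\theta_\varepsilon\nabla V\cdot\nabla(\zeta\chi)-\frac D\varepsilon\int_{\{0<\psi<\varepsilon\}}\zeta\chi|\nabla V|^2.$$
As $\varepsilon\to0$, the second term tends to zero because $\nabla V=0$ a.e. on $M$. By (10), the third is bounded by $C|\{0<\psi<\varepsilon\}|$, which also tends to zero. Letting $\chi\uparrow1$ gives
$$D\int_\Omega\nabla V\cdot\nabla\zeta\le\int_{\Omega\setminus M}G(x,V)\zeta.$$
Subtracting the equation for $w$ gives (8). For the last two assertions take $\zeta=1$, and note that the middle integrand is nonnegative and vanishes only where $w=V$. ∎

### Proof of Theorem 1

By Lemma 3 we may assume that the datum is nondegenerate. Since $f(a,v)<0$, the inequality $u(x,t)<a$ persists once it holds. Define the closed set
$$S=\{x\in\overline\Omega:u(x,t)\ge a\ \text{for all }t\ge0\}. \tag{11}$$

Let $K$ be the set of uniform limit points of $v(t)$ as $t\to\infty$. By (R2) it is compact in $C^1$, and
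$$V(x):=\max_{w\in K}w(x)=\limsup_{t\to\infty}v(x,t).$$
If $v(t_i)\to w$, quietness implies, for each fixed $s$, that
$$v(t_i+s)\to w,\qquad g(u,v)(t_i+s)\rightharpoonup F_w\quad\text{weakly-* in }L^\infty. \tag{12}$$

**Step 1: points away from the fold follow one branch.** Suppose $x\notin S$ or $V(x)<v_*$. In the first case only the branch $\varphi_0$ is relevant at late times. In the second, $v(x,t)$ eventually stays in a compact interval below $v_*$.

In both cases the relevant curves $t\mapsto\varphi_i(v(x,t))$ are separated and have speed tending to zero, while $|f|$ is bounded below outside their $\varepsilon$-strips. So for small $\varepsilon$ and late times, the strips around $\varphi_0$ and $\varphi_+$ can only be entered, and the strip around $\varphi_-$ can only be left. The regions outside the strips are left in bounded time. Hence
$$u(x,t)-\varphi_i(v(x,t))\to0\quad\text{for one }i\in\{0,-,+\}.$$
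We have $i=0$ exactly when $x\notin S$. The points with $i=-$ lie in $\bigcup E_{j,T}$, which is null.

**Step 2: Lemma 4 applies, and $M\subset S$.** Suppose $x\in S$ and $V(x)>v_*$. By quietness, for some $\varepsilon>0$ we have $v(x,t)\ge v_*+\varepsilon$ on arbitrarily long time intervals. On these intervals $f\le-c<0$ as long as $u\ge a$, which contradicts $x\in S$. Thus every $w\in K$ satisfies $w\le v_*$ on $S$.

Off $S$ we have $F_w=g_0(w)$, which is negative where $w\ge v_*$. Testing with $(w-v_*)^+$ gives $w\le v_*$ everywhere. Also, $w$ cannot attain the value $v_*$ in the open set $\Omega\setminus S$, since $\Delta w>0$ near such a point. Hence $M\subset S$. Finally, Step 1 and (12) give $F_w=G(\cdot,w)$ a.e. off $M$.

**Step 3: $f$ is small on average.** Differentiating $\int_a^uf(s,v)\,ds$ along the solution gives, for $t\ge1$,
$$\frac1\tau\int_t^{t+\tau}f(u,v)^2\,ds\le\frac C\tau+C\sup_{s\ge t}\|v_t(s)\|_\infty. \tag{13}$$
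Since $g(u_*,v_*)>0$, compactness gives $\delta_1,c_1>0$ such that
$$g\ge c_1-Cf^2\quad\text{on }Q\cap\{u\ge a,\ v\ge v_*-\delta_1\}. \tag{14}$$
Average (14) over $[t_i,t_i+\tau]$, use (12) and (13), and let $i\to\infty$ and then $\tau\to\infty$. For every $w\in K$ this gives
$$F_w\ge c_1\quad\text{a.e. on }S\cap\{w>v_*-\delta_1\}. \tag{15}$$

**Step 4a: $|M|=0$ when $n=1$.** Write $\Omega=(0,l)$ and suppose $|M|>0$. Let $x_0$ be the essential infimum of $M$. Choose $b\in M$ slightly to the right of $x_0$, and $w\in K$ with $w(b)=v_*$.

Since $K$ is bounded in $C^1$, we can choose $b$ so close to $x_0$ that $w>v_*-\delta_1$ on $[x_0,b]$. By (15), $F_w\ge c_1$ a.e. on $M\cap(0,b)$, which has positive measure.

Take $\zeta=(b-x)^+$ in (8). The first term equals $D(V-w)(0)\ge0$, the second is nonnegative, and the third is positive. This is a contradiction.

**Step 4b: $|M|=0$ in case (b).** By Lemma 4 and (12),
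$$\limsup_{t\to\infty}\int_Mg(u,v)\,dx\le0.$$
Choose $c$ with $\lambda L\eta<c<c_0$. By (H3) and compactness,
$$g+\lambda f_u\ge c-Cf^2\quad\text{on }Q\cap\{u\ge a\}.$$
Integrate over $M\times(0,T_j)$ and divide by $T_j$. Lemma 2 and (13) give $\lambda L\eta|M|\ge c|M|$. Hence $|M|=0$.

**Step 5: conclusion.** Lemma 4 gives $K=\{V\}$, so $v(t)\to v_\infty:=V$ in $C^1$. Let $\Omega_0=\Omega\setminus S$, and let $\Omega_+$ be the set of points of $\Omega\setminus M$ with $i=+$ in Step 1. These sets cover $\Omega$ up to a null set, and the limit is a steady state.

At the limiting value of any point of $\Omega_0\cup\Omega_+$ we have $f_u<0$. Since $v$ converges uniformly, all nearby points are trapped near the same branch from some time on, and they converge uniformly. Thus both sets are open and the convergence is locally uniform. ∎

## 5. The receptor model

### The hypotheses

Assume (T). The rectangle $Q$ is invariant by inspection. The cubic
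$$(1+ku^2)\gamma(u)=ku^3+(m_2-m_1+\mu k)u^2+(1-\mu m_1)u+\mu \tag{16}$$
has a negative root. So $u_1$ and $\bar u$ are its only positive roots and are simple. Hence $\gamma<0$ between them, and $\gamma(u_*)>0$. In particular $v_*<v_{\max}$.

Hypothesis (H1) holds with $\varphi_0=0$ and $a=1/m_1$, where $\varphi_\pm$ are the two inverse branches of $h$. Since $h(a)<0$, $u$ decays exponentially once $u<a$. Hypothesis (H2) holds because $g_0=-\mu v$ and $g_+=N(\varphi_+(v))-\mu v$, with $N'\ge1$.

On the graphs of $\varphi_\pm$ we have $g=\gamma(u)$ and $f_u=\sigma(u):=uh'(u)$. Write $\sqrt k\,u=\tan(\vartheta/2)$ with $0<\vartheta<\pi$, and put $N_*=N(u_*)$. Then
$$1+h=(1+v_*)\sin\vartheta,\qquad \sigma=(1+v_*)\sin\vartheta\cos\vartheta\le\frac{m_1}{4\sqrt k},$$
$$N=u_*\tan\frac\vartheta2+\frac{m_2-m_1}{2k}(1-\cos\vartheta)\ge N_*(1-\cos\vartheta).$$
With $\lambda=N_*/(1+v_*)$ it follows that $N+\lambda\sigma\ge N_*\big(1-\cos\vartheta(1-\sin\vartheta)\big)\ge N_*\sin\vartheta$. Therefore, for all $u>0$,
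$$\gamma+\lambda\sigma\ge\gamma(u_*)\sin\vartheta+\mu(1-\sin\vartheta)\ge c_0:=\min\{\gamma(u_*),\mu\}. \tag{17}$$
This proves (H3).

At the Turing state the kinetic Jacobian has determinant $\bar u\gamma'(\bar u)>0$. Its trace is $\sigma(\bar u)-\mu-\bar u$, which is negative under (P). Since $f_u=\sigma(\bar u)>0$, all sufficiently high spatial modes are unstable.

### A Lyapunov functional

The following functional adapts one used for FitzHugh–Nagumo systems; see [13, §5].

**Lemma 5.** *Under (T) and (L), there is a functional $\mathcal E$, bounded below, such that for $t>0$*
$$\frac{d\mathcal E}{dt}\le-c\big(\|u_t\|_2^2+\|v_t\|_2^2\big).$$
*In particular, every solution is quiet.*

*Proof.* Let $A=-D\Delta+\mu$ with Neumann conditions. Put
$$p=h(u)-v,\qquad q=A^{-1}N(u)-v,\qquad y=Aq.$$
By (3), $u_t=up$ and $v_t=y+u_t$. With $\Psi'=N'h$ and $\beta>0$, define
$$\mathcal E=\tfrac12\langle N(u),A^{-1}N(u)\rangle-\int_\Omega\Psi(u)+\tfrac\beta2\langle q,Aq\rangle.$$
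Put $Z^2=\int_\Omega N'(u)\,u\,p^2$. Differentiation gives
$$\frac{d\mathcal E}{dt}=-Z^2-\beta\|y\|_2^2+(1+\beta)\langle q,N'u_t\rangle-\beta\langle y,u_t\rangle.$$

On $Q$ we have $uN'\le B:=(m_1+m_2)/(2k)$ and $u/N'\le R^2$, where $R=\sqrt{m_1/k}$. Hence $\|N'u_t\|_2\le\sqrt B\,Z$ and $\|u_t\|_2\le RZ$. Also $\|q\|_2\le\|y\|_2/\mu$.

Put $P=\sqrt B/\mu$ and choose $\beta=P/(P+R)$. Then
$$\frac{d\mathcal E}{dt}\le-Z^2-\beta\|y\|_2^2+2PZ\|y\|_2.$$
Condition (L) says $P(1+R)<1$. Thus $P(P+R)<1$, that is, $P^2<\beta$. The quadratic form is therefore negative definite, which proves the inequality.

Finally, $v_t$ is square integrable on $\Omega\times(1,\infty)$ and Lipschitz there by (R2). So it tends to zero uniformly. ∎

### Persistence

**Lemma 6.** *Under (T) and (P), there is $u_2<\bar u$ such that $\max u_0>u_2$ implies $|S|>0$.*

*Proof.* Choose $u_2\in(u_1,\bar u)$ with $v_{\max}\le h(u_1)+\mu\log(u_2/u_1)$. Let $U(t)=\max_xu$ and $Y(t)=\max_xv$. These functions are locally Lipschitz for $t>0$, and almost everywhere
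$$(\log U)'\ge h(U)-Y.$$

At a maximum point of $v$ we have $\Delta v\le0$; on the boundary this follows from Hopf's lemma. If $U\in[u_1,u_2]$ and $Y\ge h(U)$, then $f\le0$ at that point. So (3) gives
$$Y'\le N(U)-\mu Y\le\mu(h(U)-Y)\le\mu(\log U)'. \tag{18}$$

Suppose $U$ first reaches $u_1$ at time $t_1$. Let $t_0$ be the last earlier time at which $U=u_2$. Put
$$W=Y-h(u_1)-\mu\log(U/u_1),$$
so that $W(t_0)\le0$. Since $\sigma\le\mu$, we have $h(U)\le h(u_1)+\mu\log(U/u_1)$ on $[t_0,t_1]$. Thus $W>0$ implies $Y>h(U)$, and then $W'\le0$ by (18). Hence $W\le0$ on $[t_0,t_1]$, and
$$\big(\log(U/u_1)\big)'\ge h(u_1)-Y\ge-\mu\log(U/u_1).$$
This contradicts $U(t_1)=u_1$. So $U(t)>u_1$ for all $t$.

Suppose now that $|S|=0$. Then $u\to0$ almost everywhere. Since $\frac d{dt}\int v\le-\mu\int v+m_2\int u^2$, we get $v\to0$ in $L^1$, and uniformly by (R1). From some time on, $v<h(u_1)$, because $h(u_1)=N(u_1)/\mu>0$. The points of the nonempty open set where $u>u_1$ at that time keep this property forever. Since $u_1>a$, they lie in $S$, a contradiction. ∎

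### Proof of Theorem 2(a), (b) and (d)

Under (L), the two functions of the datum
$$z\mapsto|S(z)|,\qquad z\mapsto\mathcal E_\infty(z)=\inf_{t\ge1}\mathcal E(u(t),v(t))$$
are upper semicontinuous on $X$. For the first, argue as in Lemma 3(b). The second is an infimum of continuous functions, by (R1) and (R2). By Baire's theorem, both are continuous at a residual set of points.

Let $\mathcal G$ consist of those common continuity points that satisfy the condition on the data in Theorem 1. It is residual by Lemmas 1 and 3. Lemma 5 and Theorem 1 give (a).

For (b), take $\mathcal U=\{\max u_0>u_2\}$. Lemma 6 gives $\Omega_+\ne\emptyset$. Since $\int_\Omega g(u_\infty,v_\infty)=0$ and $g_+>0$, we also have $\Omega_0\neq\emptyset$.

For (d), Lemma 6 gives $|S|>0$ throughout $\mathcal U$. The condition $S\ne\overline\Omega$ is open, and it implies $|S|<|\Omega|$. By Lemma 1, it suffices to verify it when $u_0$ is $\eta$-rough with $\lambda L\eta<c_0$.

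Suppose instead that $S=\overline\Omega$. Then $\log u$ is bounded, and (3) gives the exact identity
$$g+\lambda f_u=\gamma(u)+\lambda\sigma(u)+\partial_t\big(u+(\mu+\lambda)\log u\big).$$
Integrate over $\Omega\times(0,T_j)$. The integral of $g$ equals $\int_\Omega(v(T_j)-v_0)$, which is bounded. So (17) and Lemma 2 give $\lambda L\eta\ge c_0$, a contradiction. ∎

## 6. Stability: proof of Theorem 2(c)

### Lyapunov stability

Let $z_j\to z\in\mathcal G$. Choose $t_j\to\infty$ so slowly that the two solutions are uniformly $o(1)$ apart on $[0,t_j]$ and $\mathcal E(u_j(t_j),v_j(t_j))\to\mathcal E_\infty(z)$.

Since $\mathcal E_\infty(z_j)\to\mathcal E_\infty(z)$, the total dissipation after time $t_j$ tends to zero. Second time derivatives are bounded, so
$$\sup_{t\ge t_j}\big(\|\partial_tu_j\|_2+\|\partial_tv_j\|_2\big)\to0. \tag{19}$$
Also $\limsup S(z_j)\subset S:=S(z)$ and $|S(z_j)|\to|S|$. It suffices to argue along subsequences, so we may assume $1_{S(z_j)}\to1_S$ almost everywhere.

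We claim that $\sup_{t\ge t_j}\|v_j(t)-v_\infty\|_\infty\to0$. If not, there are $\varepsilon\in(0,\delta_1/2)$ and, along a subsequence, first times $s_j>t_j$ with $\|v_j(s_j)-v_\infty\|_\infty=\varepsilon$.

Let $K$ be the compact set of subsequential limits of $v_j(\tau_j)$ with $\tau_j\in[t_j,s_j]$. It contains $v_\infty$ and a function at distance $\varepsilon$ from $v_\infty$. Define $V$ and $M$ from this $K$.

Let $w=\lim v_j(\tau_j)$. By (19), $F_w$ is the weak limit of $g(u_j,v_j)(\tau_j)$. Along a further subsequence, $f(u_j,v_j)(\tau_j)\to0$ almost everywhere. So for a.e. $x$, every limit point of $u_j(x,\tau_j)$ is a zero of $f(\cdot,w(x))$. We identify these zeros.

- Off $S$ the zero is $0$. For a.e. $x\in S$ it is at least $a$, so $w(x)\le v_*$. As in Step 2, it follows that $w\le v_*$ everywhere and $M\subset S$.
- On $M$ we have $w\ge v_*-2\varepsilon$. So (14) gives $F_w\ge c_1$ a.e. on $M$.
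- Let $x\in\Omega_+\setminus M$. For large $j$ we have $v_j(x,\cdot)<v_*$ on $[t_j,s_j]$ and $u_j(x,t_j)>u_*$. Since $f(u_*,v)>0$ for $v<v_*$, we get $u_j(x,\tau_j)>u_*$. The zero is therefore $\varphi_+(w(x))$.

Thus Lemma 4 applies. It gives $|M|=0$, and then that $K$ is a single point. This contradiction proves the claim.

Trapping near the stable branches now gives $\sup_{t\ge t_j}|u_j(x,t)-u_\infty(x)|\to0$ for each $x\in\Omega_0\cup\Omega_+$. Dominated convergence completes the proof of Lyapunov stability.

### The spectrum

At the limit we have $f_u\le0$, $f_v=-u_\infty$, $g_u=N'+f_u$ and $g_v=-\mu-u_\infty$. Let $\operatorname{Re}\Lambda\ge0$ and $\Lambda\ne0$. Eliminating the first component from the resolvent equation leaves the operator
$$-D\Delta+\mu+\Lambda+u_\infty\frac{\Lambda+N'}{\Lambda-f_u}.$$
The last coefficient is bounded and has nonnegative real part, because
$$\operatorname{Re}\big[(\Lambda+N')(\bar\Lambda-f_u)\big]=|\Lambda|^2+(N'-f_u)\operatorname{Re}\Lambda-N'f_u\ge0.$$
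By the Lax–Milgram theorem, $\Lambda$ lies in the resolvent set.

If $\max v_\infty<v_*$, then $f_u\le-c<0$ and the argument also covers $\Lambda=0$. The linearization is sectorial, so its spectral bound is negative.

By [5], the spectrum in the $L^\infty$ setting consists of the essential range of $f_u$ together with eigenvalues, and a negative spectral bound implies nonlinear exponential stability in $L^\infty$. Hence the limit is exponentially stable whenever $\max v_\infty<v_*$.

### An open set of data with $\max v_\infty<v_*$

Since $0<\mu v_*<N_*$, we can choose $\theta\in(0,1)$ with
$$\theta N_*<\mu v_*<\theta N_*+(1-\theta)N(a). \tag{20}$$
For arbitrarily small $\delta>0$, consider
$$\dot\xi_1=f(\xi_1,\hat v),\qquad\dot\xi_2=f(\xi_2,\hat v),\qquad \dot{\hat v}=\theta g(\xi_1,\hat v)+(1-\theta)g(\xi_2,\hat v), \tag{21}$$
starting from $(\bar u+\delta,\bar u-\delta,\bar v)$. Then $\xi_1>\xi_2$ for all time.

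The computation in Lemma 5 applies to (21), with integration replaced by the weighted mean and $A^{-1}$ by $\mu^{-1}$ times that mean. So the limit set is a connected set of equilibria.

Suppose $\xi_2\ge a$ forever. An equilibrium with $\xi_1>\xi_2\ge a$ would satisfy $\xi_1>u_*$ and $\theta N(\xi_1)+(1-\theta)N(\xi_2)=\mu\hat v\le\mu v_*$, contrary to (20). So $\xi_1$ and $\xi_2$ both converge to $u_1$, or both converge to $\bar u$. But $f_u>0$ there, so $\xi_1-\xi_2$ would grow exponentially. Hence $\xi_2(T)<a$ for some $T$.

Choose disjoint compact sets $A_i,B_i\subset\Omega$ whose indicators converge weakly-* to $\theta$ and $1-\theta$. Take $v_0^i=\bar v$. Take smooth $u_0^i$ with $|u_0^i-\bar u|\le\delta$, equal to $\bar u+\delta$ on $A_i$ and to $\bar u-\delta$ on $B_i$.

The functions $v^i$ are precompact in $C(\overline\Omega\times[0,T])$. Any limit, together with the two ODE solutions it drives, solves (21) with $D\Delta\hat v$ added to the last equation. By uniqueness, it is the spatially constant solution above. So for large $i$ we have $u^i(\cdot,T)<a$ on $B_i$. Consequently $S\cap B_i=\emptyset$ for all data in some uniform neighbourhood $O_i$ of $(u_0^i,v_0^i)$.

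Suppose that for infinitely many $i$, some datum in $O_i\cap\mathcal G$ had a limit with $\max v_\infty=v_*$. A subsequence of these limits would converge in $C^1$ to a function $w$ with
$$\max w=v_*,\qquad\partial_\nu w=0,\qquad -D\Delta w\le\theta N(\varphi_+(w))-\mu w.$$
By (20), the right side is negative where $w$ is near $v_*$. Testing with $(w-v_*+\varepsilon)^+$ for small $\varepsilon>0$ gives a contradiction. So $O_i$ has the required property for large $i$. ∎

## 7. The parameter conditions

**Fast ligand turnover.** Fix any $m_1>2\sqrt k$ and any $\rho$ in the interval
$$m_1\sqrt k-2k<\rho<m_1^2/4-k,$$
which has length $(m_1/2-\sqrt k)^2>0$. Put $m_2=\rho\mu$ and let $\mu\to\infty$.

The cubic (16), divided by $\mu$, tends to $(\rho+k)u^2-m_1u+1$. This quadratic has two distinct positive roots. Their product is less than $u_*^2$, and the quadratic is positive at $u_*$, so both lie in $(0,u_*)$. Moreover $v_{\max}\le\rho/k$, and the right side of (L) is $O(\sqrt\mu)$. Thus (T), (P) and (L) hold for all large $\mu$.

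**The values $(4,36,1,15)$.** The cubic is $u^3+47u^2-59u+15$. It is negative at $0.4$ and $0.8$, and positive at $u_*=1$. Also $m_1/(4\sqrt k)=1$, $v_{\max}\le2.4<15\log2$, and $3\sqrt{20}<15$. So all three conditions hold.

**The values $(1.44,2,0.01,4.1)$ of [1].** The cubic is $0.01u^3+0.601u^2-4.904u+4.1$. It is negative at $1$ and $6$, and positive at $u_*=10$. So (T) holds, with $u_1<1$ and $\bar u>6$.

Next, $m_1/(4\sqrt k)=3.6<\mu$, so $h(u)-\mu\log u$ is decreasing. Therefore
$$h(u_1)+\mu\log(\bar u/u_1)>h(1)+4.1\log6>7.7.$$
Finally $v_{\max}<7.5$, because for $u\ge0$,
$$7.5(4.1+u)(1+0.01u^2)-2u^2=0.075(u-12.5)^2(u+2.4)+0.0025u^2+0.28125u+2.625>0.$$
So (P) holds.
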